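# Exact Scaling of KPZ Depinning in Fractional Brownian Landscapes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the large-size behavior of the quenched Kardar–Parisi–Zhang equation in an $L\times L$ periodic fractional Brownian force landscape. The results are proved for every Hurst exponent $0<H<1$. The disorder-averaged width is of order $\min(L^HT,L^{1+H/2})$ at all times $T$. Hence the roughness, dynamic, growth and anomalous exponents are exactly $1+H/2$, $1-H/2$, $1$ and $H$. At all but countably many rescaled forces, the interface converges to a limit governed by an explicit random Hamiltonian. The critical force divided by $L^H$ converges to an explicit random variable and does not self-average. The leading-order velocity sets in with a jump. For positive nonlinearity, the jump is followed by a power law with exponent $\min\{1,(1-H)/H\}$, and it can be preceded by a slow phase with velocity of order $L^{H/2}$. The super-universality suggested by simulations for $H>1/2$ therefore fails asymptotically.

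*Keywords:* depinning, quenched KPZ equation, fractional Brownian motion, anomalous roughening, homogenization

## I. Introduction

Wetting fronts, flame fronts and domain walls stay trapped by quenched disorder until the drive exceeds a threshold. When lateral growth matters, the standard model is the quenched Kardar–Parisi–Zhang (QKPZ) equation. For short-range disorder, a positive nonlinearity leads to directed percolation depinning [2], and a negative one to facets and a discontinuous transition [3]. In smooth, nondegenerate periodic media, a harmonic interface depins with a square-root law [4].

Many natural media are correlated over long distances. Decaying power-law correlations have been studied by functional renormalization [5], and growing correlations for a single driven particle [6]. Simulations of percolation on self-affine surfaces find sample-dependent thresholds [7].

Following a study of the harmonic case [8], Valizadeh and Najafi [1] simulated the QKPZ equation with fractional Brownian motion (FBM) as the random force. They call this model QKPZ$_H$. They report a deterministic critical force, a continuous transition and anomalous roughening. Their fitted exponents vary with $H$ for $H<1/2$ and are nearly constant, or super-universal, for $H>1/2$. To our knowledge, no exponent of this model has been derived.

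In this work we derive the critical force, the limiting velocity and all four width exponents. The rescaled problem is periodic in the rapidly varying unknown, as in the homogenization theory of Imbert and Monneau and of Barles [9]. Inf-sup formulas and a viscous sublinear version appear in [10]. That theory uses Lipschitz dependence on the unknown. FBM lacks this regularity, and its roughness is what produces the velocity jump. We therefore give direct proofs. They borrow the perturbed test function of Evans [11] and the use of averaging with convexity, familiar from stochastic homogenization [12].

Sections II and III define the observables and the landscape. Section IV treats the threshold and the velocity, and Sec. V the roughness. Section VI compares the results with simulations, and Sec. VII concludes. The proofs are in the appendices.

## II. Driven Interfaces and Their Observables

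The height $h(X,T)$ is $L$-periodic in $X$ and solves
$$\partial_Th=F+\nu\,\partial_X^2h+\frac\lambda2(\partial_Xh)^2+\eta(X,h),\qquad h(X,0)=0,\tag{1}$$
with fixed $\nu>0$ and $\lambda\neq0$. Equation (1) allows backward motion. For each sample, define
$$v_\infty(F,L)=\lim_{T\to\infty}\frac hT,\qquad F_c(L)=\sup\{F:v_\infty\le0\}.$$
The limit exists by Lemma 1. It is nondecreasing in $F$ by the parabolic comparison principle.

The width is defined by $W^2=\mathbb E\,\overline{(h-\bar h)^2}$, where bars are spatial averages and $\mathbb E$ is the disorder average. Reference [1] defines four exponents through
$$W\simeq L^{\xi_H}\mathcal P(T/L^{z_H}),\qquad W\sim L^{\alpha_H}T^{\beta_H}\quad\text{for }T\ll L^{z_H}.\tag{2}$$
We write $a\asymp a'$ when $a/a'$ stays between positive constants for all large $L$. An unlabelled norm $\|\cdot\|$ is the supremum norm.

## III. The Fractional Brownian Landscape and the Rescaled Dynamics

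The generator of [1] multiplies white noise by $|\mathbf k|^{-1-H}$ in Fourier space. Take an $L\times L$ sample, drop the singular zero mode, and interpolate by the Fourier series. This gives the doubly periodic field
$$\eta(X,Y)=A\,b_L(X/L,Y/L),\qquad A=L^H.\tag{3}$$
Here $b_L$ is the partial sum over $|\mathbf k|_\infty<L/2$ of
$$b(\mathbf r)=\sigma\sum_{\mathbf k\in\mathbb Z^2\setminus\{0\}}|\mathbf k|^{-1-H}\zeta_{\mathbf k}\,e^{2\pi i\mathbf k\cdot\mathbf r},\qquad\mathbf r\in\mathbb T^2,\quad\mathbb T=\mathbb R/\mathbb Z.$$
The constant $\sigma$ is positive. The $\zeta_{\mathbf k}$ are standard complex Gaussians, independent apart from $\zeta_{-\mathbf k}=\bar\zeta_{\mathbf k}$. Almost sure statements refer to this coupling of the different sizes.

We use four standard facts about Gaussian series [13].

- **(G1)** For every $H'<H$, the Hölder norm $\|b\|_{H'}$ is finite and has Gaussian tails.
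- **(G2)** Almost surely $b_L\to b$ uniformly, and $\mathbb E\sup_L\|b_L\|^2<\infty$.
- **(G3)** The field $b$ lies in any given uniform neighborhood of a continuous mean-zero function with positive probability.
- **(G4)** Let $\Psi(b)$ be bounded and Lipschitz, and let $D_\phi$ be the derivative along a smooth mean-zero function $\phi$. Then $\mathbb E D_\phi\Psi=\mathbb E[\Psi G_\phi]$, where $G_\phi$ is a centered Gaussian of variance $\sigma^{-2}\sum|\mathbf k|^{2+2H}|\hat\phi(\mathbf k)|^2$.

Throughout, $F/A\to f\in\mathbb R$. A force independent of $L$ corresponds to $f=0$. For $\lambda>0$, put
$$\rho=\sqrt{\lambda/A},\qquad\theta=\frac\nu{\lambda L},\qquad h(X,T)=\frac L\rho\,w\Big(\frac XL,\frac{\sqrt{\lambda A}\,T}{L}\Big).\tag{4}$$
Equation (1) becomes
$$w_t=\rho\theta\,w_{xx}+\tfrac12w_x^2+g_L(x,w/\rho),\qquad g_L=F/A+b_L\to g=f+b.\tag{5}$$
For $A=L^H$, both $\rho$ and $\theta/\rho$ tend to zero. We write $v=\lim_{t\to\infty}w/t=v_\infty/A$.

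The case $\lambda<0$ reduces to $\lambda>0$ under the reflection
$$(h,F,\lambda,b(x,y))\mapsto(-h,-F,-\lambda,-b(x,-y)),\tag{6}$$
which preserves the law of $b$.

## IV. Critical Force and Velocity of QKPZ$_H$

We call $\{x\}\times\mathbb T$ a column and set $m(x)=\min_yb(x,y)$. The velocity of an isolated column is
$$V_f(x)=\begin{cases}\Big(\displaystyle\int_0^1\frac{dy}{g(x,y)}\Big)^{-1}&\text{if }\min_yg\ge0\text{ or }\max_yg<0,\\[2mm]0&\text{otherwise.}\end{cases}$$
It is nondecreasing in $g$. For $\lambda>0$, define
$$f_c=-\inf_\phi\max_xb(x,\phi(x)),\qquad f_*=-\max_xm(x),\qquad\mathcal V(f)=\sup_xV_f(x),\tag{7}$$
where $\phi:\mathbb T\to\mathbb R$ is smooth. Every graph meets every column, so $f_c\le f_*$. For $\lambda<0$, define
$$f_c=f_*=-\min b,\qquad\mathcal V(f)=\inf_xV_f(x).$$

**Theorem 1.** *Almost surely, the following hold as $L\to\infty$.*

*(a) $F_c(L)/L^H\to f_c$.*

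*(b) $v_\infty/L^H\to\mathcal V(f)$ at every continuity point of the nondecreasing function $\mathcal V$.*

*(c) If $\lambda>0$ and $f_c<f<f_*$, then $v_\infty\asymp L^{H/2}$.*

For $\lambda>0$ there are thus two thresholds. At $f_c$ the last blocking path disappears, but the interface must still go around obstacles sideways. At $f_*$ one column becomes free of obstacles and drags the rest along.

Both thresholds are 1-Lipschitz functions of $b$. For $\lambda>0$ and $K\ge0$, the landscapes $K\cos2\pi y$ and $K\cos2\pi x$ have $f_c=K$ and $f_c=-K$. By (G3), the law of $f_c$ has support $\mathbb R$. For $\lambda<0$ its support is $[0,\infty)$. In neither case does the critical force self-average.

For $\lambda>0$, the landscape $K\cos2\pi(y-x)$ has $f_c=-K$ and $f_*=K$. The slow phase (c) therefore occurs with positive probability at every $f$.

**Theorem 2.** *Almost surely, $\mathcal V$ vanishes just below $f_*$, and $\mathcal V(f_*)>0$. For $\lambda>0$, as $s\downarrow0$,*
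$$\mathcal V(f_*+s)-\mathcal V(f_*)=s^{\kappa_H+o(1)},\qquad\kappa_H=\min\Big\{1,\frac{1-H}H\Big\}.\tag{8}$$

The jump arises because a rough column stays within $s$ of its minimum only on a length of about $s^{1/H}\ll s$. The bottleneck is therefore crossed in finite time even at threshold. Equation (8) singles out $H=1/2$, but the exponent is constant below this value and varies above it.

## V. Anomalous Roughness Scaling of QKPZ$_H$

Define the effective Hamiltonian
$$\mathcal H_f(x,p)=\inf_q\max_y\Big[\frac{p^2}{2q(y)}+g(x,y)\,q(y)\Big].\tag{9}$$
The infimum runs over smooth $q>0$ on $\mathbb T$ with $\int q=1$. Physically, $q$ is the local distribution of $h/L$ modulo one.

Call a smooth function $\Phi$ on $\mathbb T\times[0,t]$ *admissible* if $\Phi(\cdot,0)>0$ and $\Phi_t>\mathcal H_f(x,\Phi_x)$. Let $\mathcal W_f(x,t)$ be the infimum of $\Phi(x,t)$ over admissible $\Phi$. This is Perron's construction for the equation $\partial_t\mathcal W=\mathcal H_f(x,\partial_x\mathcal W)$ with flat initial data.

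**Theorem 3.** *(a) For every $f\in\mathbb R$ and $\lambda\ne0$, uniformly in $T>0$,*
$$W\asymp\min\big(L^HT,\;L^{1+H/2}\big).\tag{10}$$

*(b) Let $\lambda>0$ and let $f$ lie outside a deterministic countable set. Then almost surely $w\to\mathcal W_f$ locally uniformly. At $T=tL^{1-H/2}/\sqrt\lambda$,*
$$\frac{\lambda W^2}{L^{2+H}}\longrightarrow\mathbb E\,\overline{\big(\mathcal W_f(\cdot,t)-\overline{\mathcal W_f(\cdot,t)}\big)^2}.\tag{11}$$
*The corresponding statement for $\lambda<0$ follows from (6).*

The exponents in (2) are therefore, at every $f$,
$$\boxed{\ \xi_H=1+\frac H2,\qquad z_H=1-\frac H2,\qquad\beta_H=1,\qquad\alpha_H=H.\ }\tag{12}$$

This establishes the anomalous form proposed in [1], with $\alpha_H=\xi_H-\beta_Hz_H>0$. The exponents also satisfy the Galilean identity $\xi_H+z_H=2$ [14]. They equal those given by power counting for a columnar force of size $L^H$ (see [15] for columnar KPZ growth).

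The limiting equation nevertheless differs from the columnar KPZ equation. Consider a column where $g$ takes both signs, and let $G=\max_yg$. Then
$$\mathcal H_f(x,p)=\sqrt{2G}\,|p|\qquad\text{for }0<|p|\le\sqrt{2G}.$$
The lower bound is the arithmetic–geometric mean inequality at the maximizer of $g$. For the upper bound, take $q=|p|/\sqrt{2G}$ and add the missing mass where $g<0$. Obstacles thus turn the quadratic nonlinearity into a cusp.

## VI. Comparison with Simulations and with Normalized Landscapes

The table compares (12) with the fits of [1].

| | Exact | $H=0.3$: exact / fitted | $H=0.8$: exact / fitted |
|---|---|---|---|
| $\xi_H$ | $1+H/2$ | 1.15 / 2.70 | 1.40 / 2.85 |
| $z_H$ | $1-H/2$ | 0.85 / 0.58 | 0.60 / 0.32 |
| $\beta_H$ | $1$ | 1 / 1.58 | 1 / 1.63 |
| $\alpha_H$ | $H$ | 0.30 / 1.79 | 0.80 / 2.33 |

The trends of $\xi_H$, $z_H$ and $\alpha_H$ agree, but the values do not. The elementary bound $|h-FT|\le T\|\eta\|$ already gives $W\le CL^HT$. The fitted values therefore cannot be asymptotic exponents of (1) with (3). We cannot identify the cause of the difference, since [1] does not specify $\nu$, $\lambda$ or the integration scheme. Our theorems concern the continuum equation, which a fixed-mesh scheme need not approximate at slopes of order $L^{H/2}$.

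Averaging over samples also hides the transition. We have $|\mathcal V(f)-f|\le\|b\|$, and $\|b\|$ is arbitrarily small with positive probability. Hence $\mathbb E\mathcal V(f)$ is strictly increasing and has no pinned plateau.

The finite limit of $F_c(L)$ reported in [1] suggests that the simulated field may have been normalized. This choice does not restore a deterministic threshold.

**Proposition 4.** *Take $A=1$ in (3). Then $W\asymp\min(T,L)$ at every fixed $F$. Almost surely, $F_c(L)\to-\min b$ for $\lambda<0$, while for $\lambda>0$*
$$F_c(L)\to\sup_\phi\min_x\Big[-b(x,\phi(x))-\frac\lambda2\phi'(x)^2\Big].\tag{13}$$

Both limits are nondegenerate random variables, by the cosine examples of Sec. IV.

## VII. Concluding Remarks

The large-size behavior of QKPZ$_H$ is controlled by variational problems for a single sample of the landscape. They give the critical force, a slow phase, a velocity jump with its singular correction, and the scaling function of the width. The exponents $\xi_H$, $z_H$, $\alpha_H$ and $\kappa_H$ all vary on $1/2<H<1$, which rules out asymptotic super-universality for the landscape (3).

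We have not determined how the prefactor of the slow velocity behaves as $f\downarrow f_c$, or whether the exceptional set in Theorem 3(b) is empty. The transient decay and crossover exponents of [1] are also not treated.

## Appendix A: Comparison Estimates

This appendix uses only $\rho\le\rho_0$, $\theta\to0$, and uniform convergence of the smooth periodic functions $g_L$ to $g$. Let $M=\sup_L\|g_L\|$.

**Lemma 1.** *The velocity $v$ exists. With $C$ depending only on $\rho_0$, we have $|w|\le Mt$, $|w-vt|\le C(1+M)$, and*
$$\tfrac12\int_t^{t+s}\!\!\int_{\mathbb T}w_x^2\le2Ms+\rho,\tag{A1}$$
$$|w(x,t)-w(x',t')|\le C(1+M)\big(|x-x'|^{1/2}+|t-t'|+\rho\big).\tag{A2}$$

*Proof.* Comparison with $\pm Mt$ gives the first bound. Equation (5) is invariant under $w\mapsto w+\rho$, so comparison also gives
$$\min w(\cdot,s)-\rho\le w(x,t+s)-w(x,t)\le\max w(\cdot,s)+\rho.\tag{A3}$$
This increment is therefore at most $Ms+\rho$ in modulus. Integrating (5) then yields (A1).

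The average of $w$ over $[t,t+\rho]$ is within $(M+1)\rho$ of $w(\cdot,t)$. By (A1), its $x$-derivative has squared $L^2$ norm at most $4M+2$. This proves (A2).

By (A3), $\max w+\rho$ is subadditive in time and $\min w-\rho$ is superadditive. Their difference is bounded by (A2). Fekete's lemma gives a common growth rate $v$, with $\min w-\rho\le vt\le\max w+\rho$. ∎

**Lemma 2.** *Fix $\delta>0$ and let $L$ be large. If $Y\in C^1$ satisfies $Y(0)\le0$ and $\rho\dot Y\le g(x_0,Y)-\delta$, then $w(x_0,t)\ge\rho Y(t)$ for all $t$. The required size of $L$ is independent of $x_0$ and $Y$.*

*Proof.* Choose $r$ so that $g$ changes by at most $\delta/2$ when each coordinate changes by at most $r$. Take $K\ge\max(M,\rho_0^2)/r$. For $x\in\mathbb R$, set $\ell=K(x-x_0)^2/\rho^2$. The function $\rho(Y-\ell)$ is a subsolution of (5) provided
$$g(x_0,Y)-\delta\le-2K\theta+2K\ell+g_L(x,Y-\ell).$$
If $\ell\le r$, then $|x-x_0|\le r$, and the inequality holds for large $L$. If $\ell>r$, it holds for large $L$ because $2K\ell\ge2M$. The subsolution starts below zero and tends to $-\infty$ as $|x|\to\infty$, so comparison applies. ∎

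**Lemma 3.** *Let $q>0$ be smooth on $\mathbb T^2$, with $\int q\,dy=1$ for every $x$. Then*
$$v\le\max_{x,y}\big[g_Lq+C\rho^2/q+C\rho^2\theta/q^2\big],$$
*where $C$ depends only on $\|q\|_{C^2}$.*

*Proof.* Let $\Theta(x,\cdot)$ be the inverse of $y\mapsto\int_0^yq(x,y')\,dy'$. The $x$-derivatives of this integral are periodic in $y$. Implicit differentiation therefore gives $|\Theta_x|\le C/q$ and $|\Theta_{xx}|\le C/q^3$. The function $\rho\Theta(x,at/\rho)$ starts at zero and has velocity $a$. It is a supersolution as soon as
$$a\ge q\big(\rho^2\theta\,\Theta_{xx}+\tfrac12\rho^2\Theta_x^2+g_L\big).\qquad∎$$

## Appendix B: Proof of Theorem 1

Until the last step, $\lambda>0$.

**No advance below $f_c$.** If $f<f_c$, there is a smooth periodic $\phi$ with $g(x,\phi(x))<0$ for all $x$. After adding an integer, $\phi\ge0$. For large $L$, $\rho\phi$ is a stationary supersolution, so $v\le0$.

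**Advance above $f_c$.** Let $f-f_c=4\delta>0$. Choose a smooth $\Gamma:\mathbb T^2\to[0,1]$ equal to one on $\{g\ge3\delta\}$ and to zero on $\{g\le2\delta\}$. Put $u=w/\rho$. Multiplying (5) by $\Gamma(x,u)$ and integrating by parts gives
$$\frac d{dt}\int\!dx\;\rho\!\int_0^u\Gamma(x,y)\,dy=\int\Gamma\Big(\frac{\rho^2u_x^2}2+g_L\Big)dx-\theta\int\big(\rho\,\Gamma_xw_x+\Gamma_yw_x^2\big)dx.$$
For large $L$, $g_L\ge\delta$ on the support of $\Gamma$. Also,
$$\tfrac12\rho^2u_x^2+\delta\ge\rho\sqrt\delta\,|u_x|+\tfrac\delta2\ge c\rho\sqrt{1+u_x^2}.$$

By (7), the graph of $u$ contains a point with $g\ge4\delta$ at every time. Uniform continuity then gives an arc of the graph on which $\Gamma=1$, with length bounded below independently of $t$ and $L$. The first integral on the right is thus at least $c\rho$.

Average over a long time and use (A1) for the second integral. The result is
$$v\iint\Gamma\ge c\rho-C\theta.$$
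Since $\theta/\rho\to0$, we obtain $v\ge c'\rho$ for large $L$. This proves (a) and the lower bound in (c).

**Upper bound in (c).** If $f<f_*$, every column meets $\{g<0\}$. A partition of unity in $x$ gives a smooth $a\ge0$, compactly supported in that set, with $\int a\,dy=1$. Apply Lemma 3 with $q=(1-\rho)a+\rho$. For large $L$ we have $g_Lq\le M\rho$, so $v\le C(\rho+\theta)\le C'\rho$. Finally, $A\rho=\sqrt\lambda\,L^{H/2}$.

**Upper bound in (b).** Let $V'>\mathcal V(f)$. Each column admits a smooth $q(y)>0$ of unit mean with $gq<V'$:

- If $g\ge0$ on the column, approximate a multiple of $1/(g+\delta)$ with $\delta$ small.
- If $g<0$ on the column, approximate a multiple of $1/|g|$.
- Otherwise, concentrate $q$ where $g<0$.

The strict inequality persists in nearby columns and under convex combinations. A partition of unity therefore gives a smooth $q(x,y)$ with $gq<V'$. Lemma 3 yields $\limsup v\le V'$.

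**Lower bound in (b).** Fix $x_0$ and $\delta>0$. If $g(x_0,\cdot)-\delta$ has no zero, apply Lemma 2 to the solution of $\rho\dot Y=g(x_0,Y)-\delta$. This gives $v\ge V_{f-\delta}(x_0)$. If it has a zero, take $Y$ constant, which gives $v\ge0\ge V_{f-2\delta}(x_0)$. In both cases $v\ge V_{f-2\delta}(x_0)$, so $\liminf v\ge\mathcal V(f-)$.

**Negative $\lambda$.** Part (b) follows by reflection. Columns with $\min g=0$ or $\max g=0$ are handled by shifting $f$ slightly, which is harmless at a continuity point.

If $f>-\min b$, then $v\ge\min g_L>0$ for large $L$. If $f<-\min b$, the reflected force is positive at some point. Lemma 2 with constant $Y$ shows that the reflected velocity is nonnegative, so $v\le0$. This proves (a). ∎

## Appendix C: Proof of Theorem 2

Let $\Lambda(x,s)$ be the Lebesgue measure of $\{y\in\mathbb T:b(x,y)\le m(x)+s\}$.

**Lemma 4.** *For $0<\gamma<1/H$, the variable $K_\gamma=\sup_{x,\,s>0}s^{-\gamma}\Lambda(x,s)$ has finite moments of all orders.*

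*Proof.* Fix $x$ and a small $s$, and put $n=\lceil s^{-1/H}\rceil$. Along the column, the spectral weight at frequency $l\neq0$ is
$$S(l)=\sigma^2\sum_k(k^2+l^2)^{-1-H}\ge c|l|^{-1-2H}.$$
The vector $(b(x,y_0+j/n))_{j=1}^n$ has a circulant covariance matrix. Its eigenvalues are $n\sum_{l\equiv k\ (\mathrm{mod}\ n)}S(l)\ge cn^{-2H}$. In law, the vector is therefore a Gaussian vector plus independent white noise of variance $cn^{-2H}\asymp s^2$.

Let $N(y_0)$ count its entries within $s$ of the smallest one. Condition on the first summand and rescale. Then
$$N\le\#\{j:Z_j\le\min_iZ_i+C_0\},$$
where the $Z_j$ are independent unit-variance Gaussians with arbitrary means.

Choose $a$ with $\sum_j\mathbb P(Z_j\le a)=\log^2n$. Then $\mathbb P(\min Z_j>a)\le e^{-\log^2n}$. For an integer $p\ge2$, Hölder's inequality applied to the shifted Gaussian density gives
$$\mathbb P(Z_j\le a+C_0)\le C_p\,\mathbb P(Z_j\le a)^{1-1/p}.$$
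These probabilities sum to at most $C_pn^{1/p}\log^2n$. A sum of independent indicators with mean $\mu$ has $p$th moment at most $(\mu+p)^p$. Hence $\mathbb EN^p\le C_pn^2$. Since $\Lambda(x,s)\le\int_0^{1/n}N(y_0)\,dy_0$,
$$\mathbb E\Lambda(x,s)^p\le C_ps^{(p-2)/H}.$$

Now take a grid of columns with mesh $s^{4/H}$. If $\|b\|_{H/2}\le1/s$, then $\Lambda(x,s)\le\Lambda(x',3s)$ for the nearest grid point $x'$. By (G1), the complementary event has probability smaller than any power of $s$. Thus
$$\mathbb E\sup_x\Lambda(x,s)^p\le C_ps^{(p-6)/H}.$$
Multiply by $s^{-\gamma p}$ and sum over dyadic $s$. The sum converges for all large $p$. ∎

**Lemma 5.** *Almost surely, $m$ has a unique maximizer $x_*$. For every $H''>H$ there is a random $c>0$ such that $m(x_*)-m(x)\ge c|x-x_*|^{H''}$ for all $x$.*

*Proof.* Divide $\mathbb T$ into closed intervals $I$ of small dyadic length $r$. Put
$$M_I=\max_Im,\qquad\Delta_I=M_I-\max\{m(x):\operatorname{dist}(x,I)\ge r\}.$$
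Two nonadjacent intervals cannot both have $\Delta_I>0$. Hence at most two intervals do.

Fix $I$, and let $Y_i=[(i-1)r,(i+1)r]$ for $1\le i\le1/r$. Choose smooth bumps $0\le\phi_i\le1$ with the following properties:

- $\phi_i$ is supported in $\{\operatorname{dist}(x,I)<r\}\times Y_i$.
- $\sum_i\phi_i=1$ on $I\times\mathbb T$.
- The derivatives of order $k\le2$ are $O(r^{-k})$.

Write $D_i=D_{\phi_i}$. The functionals differentiated below are unchanged when a constant is added to $b$. So (G4) applies after subtracting the mean of $\phi_i$. Interpolating between $\|\nabla\phi_i\|_2^2\le C$ and $\|\nabla^2\phi_i\|_2^2\le Cr^{-2}$ shows that the associated Gaussians $G_i$ have variance at most $Cr^{-2H}$.

Adding $\tau\sum_i\phi_i$ to $b$ adds exactly $\tau$ to $\Delta_I$. Thus the law of $\Delta_I$ has no atoms. By Rademacher's theorem on the span of the $\phi_i$, we also have $\sum_iD_i\Delta_I=1$ almost surely. Define
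$$a_i=r^{-H}\Big(\min_{I\times Y_i}b-M_I\Big),\qquad\omega_i=\min\{1,(1-a_i)_+\},\qquad N_I=\#\{i:a_i\le1\}.$$
If $a_i>0$, no column over $I$ has its minimum in $Y_i$, so $D_i\Delta_I=0$. Therefore $\omega_iD_i\Delta_I=D_i\Delta_I$. Moreover, $\omega_i\le1_{\{a_i\le1\}}$ and $|D_i\omega_i|\le r^{-H}1_{\{a_i\le1\}}$.

With $\varphi(a)=\min(a_+,s)$, (G4) gives
$$\begin{aligned}\mathbb P(0\le\Delta_I<s)&=\sum_i\mathbb E[\omega_iD_i\varphi(\Delta_I)]=\sum_i\mathbb E[\varphi(\Delta_I)(\omega_iG_i-D_i\omega_i)]\\&\le s\,\mathbb E\big[1_{\{\Delta_I>0\}}N_I\big(\max_i|G_i|+r^{-H}\big)\big].\end{aligned}$$

To bound $N_I$, fix $x_I\in I$. If $a_i\le1$, then $b(x_I,y)-m(x_I)\le C(1+\|b\|_{H'})r^{H'}$ for all $y\in Y_i$. Hence
$$rN_I\le K_\gamma\big[C(1+\|b\|_{H'})r^{H'}\big]^\gamma.$$
The product $\gamma H'$ can be taken arbitrarily close to one. For every $\epsilon>0$, the root mean square of $\max_IN_I$ is thus $O(r^{-\epsilon})$. That of $\max_{I,i}|G_i|$ is $O(r^{-H-\epsilon})$. Since at most two $\Delta_I$ are positive, Cauchy–Schwarz gives
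$$\sum_I\mathbb P(0\le\Delta_I<s)\le Cs\,r^{-H-2\epsilon}.$$

Take $s=r^{H+3\epsilon}$ and apply Borel–Cantelli. For all small dyadic $r$, an interval containing a maximizer $x_*$ has $\Delta_I\ge r^{H+3\epsilon}$. Thus $m(x)\le m(x_*)-r^{H+3\epsilon}$ whenever $|x-x_*|\ge2r$, which proves the lemma. ∎

**The jump.** Put $R(y)=b(x,y)-m(x)$ and
$$J_x(s)=\int_0^1\frac{dy}{s+R(y)}=\int_0^\infty\frac{\Lambda(x,a)}{(s+a)^2}\,da.$$
Lemma 4 with $1<\gamma<1/H$ gives $\sup_xJ_x(0)<\infty$. Every column with $\min_yg\ge0$ therefore has $V_f(x)\ge1/\sup_xJ_x(0)$. This proves $\mathcal V(f_*)>0$ for both signs of $\lambda$.

By Lemma 4, $b$ is constant on no column. Hence $\mathcal V$ vanishes on a nonempty interval to the left of $f_*$. This interval is $[-\max b,f_*)$ for $\lambda>0$, and $[-\min_x\max_yb,f_*)$ for $\lambda<0$.

**The exponent.** Write $J=J_{x_*}$ and let $0<\kappa<\kappa_H$. Use $a^{-2}-(a+s)^{-2}\le a^{-2}(2s/a)^\kappa$ and Lemma 4 with $\gamma>1+\kappa$. This gives $J(0)-J(s)\le Cs^\kappa$.

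In the other direction, for small $s$,
$$J(0)-J(s)=\int\frac{s\,dy}{R(R+s)}\ge\max\Big\{cs,\frac{\Lambda(x_*,s)}{2s}\Big\}.$$
By (G1), $\Lambda(x_*,s)\ge cs^{1/H'}$ for every $H'<H$. Consequently,
$$1/J(s)-1/J(0)=s^{\kappa_H+o(1)}.$$

Let $\lambda>0$. A column with positive velocity at force $f_*+s$ has $m(x)\ge m(x_*)-s$. By Lemma 5 and (G1), it satisfies $b(x,\cdot)\le b(x_*,\cdot)+Cs^{H'/H''}$. Hence $\mathcal V(f_*)=1/J(0)$, and
$$\frac1{J(s)}\le\mathcal V(f_*+s)\le\frac1{J(s+Cs^{H'/H''})}.$$
The ratio $H'/H''$ can be arbitrarily close to one, which proves (8). ∎

## Appendix D: Proof of Theorem 3

By (6) we may assume $\lambda>0$. By (4), part (a) says that the root mean square width of $w$ is of order $\min(t,1)$.

**Upper bound in (a).** This follows from $|w|\le Mt$, (A2) and (G2).

**Lower bound in (a).** Choose a smooth $d(x)\ge0$, supported in $[\frac12,\frac34]$, that equals $2(3+\rho_0)$ on some interval $I_0$. Choose a smooth $g^0$ on $\mathbb T^2$ with mean $f$ such that:

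1. $g^0(x,0)\le-1$ for all $x$.
2. $g^0\le-1-\max(d+d'^2/2)$ for $x\in[\frac12,\frac34]$.
3. $g^0\ge-1$ and $g^0(x,\frac12)\ge1$ for $x\in[0,\frac14]$.

The mean can be adjusted in $(\frac34,1)\times(\frac14,\frac34)$. By (G3), the event $\|g-g^0\|<\frac14$ has positive probability. Work on this event, with $L$ large.

By conditions 1 and 2, $-(1-e^{-t})d(x)$ is a supersolution. Thus $w\le-(3+\rho_0)\min(t,1)$ on $I_0$.

By condition 3, Lemma 2 applies on $[0,\frac14]$ with $\delta=\frac12$, both for $Y=-2t/\rho$ and for $Y\equiv-\frac12$. There,
$$w\ge-\min(2t,\rho/2)\ge-(2+\rho_0)\min(t,1).$$

The heights on two fixed intervals therefore differ by at least $\min(t,1)$ at all times. By (G2), the probability of this is bounded below for large $L$. This proves (a).

**Upper bound in (b).** Let $\Phi$ be admissible. The bracket in (9) is convex in $q$. Compactness and a partition of unity in $(x,t)$ give a smooth $q(x,t,y)>0$ of unit $y$-mean, and an $\epsilon>0$, such that
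$$\Phi_t\ge\frac{\Phi_x^2}{2q}+gq+\epsilon\quad\text{everywhere.}\tag{D1}$$

Let $\Theta(x,t,\cdot)$ be the inverse of $y\mapsto\int_0^yq$. Since $\Theta(x,t,s)-s$ is periodic in $s$, all derivatives of $\Theta$ are bounded. Set $\hat w=\rho\,\Theta(x,t,\Phi/\rho)$. With $q$ evaluated at $y=\hat w/\rho$,
$$\hat w=\Phi+O(\rho),\quad\hat w_t=\frac{\Phi_t}q+O(\rho),\quad\hat w_x=\frac{\Phi_x}q+O(\rho),\quad\rho\theta\,\hat w_{xx}=O(\theta).$$
By (D1), $\hat w$ is a supersolution for large $L$, and it is positive at $t=0$. Hence $\limsup w\le\mathcal W_f$.

Inequality (D1) also shows that admissibility survives small uniform changes of $g$. So $\mathcal W_f(x,t)$ is upper semicontinuous in $g$, and in particular measurable. Being nondecreasing in $f$, it is right-continuous in $f$.

**Lower bound in (b).** Fix a time horizon and $0<\delta<1$. Choose $r\le\delta$ so that $g$ changes by at most $\delta/2$ when each coordinate changes by at most $r$.

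Let $\langle\cdot\rangle(x,t)$ denote averaging against a fixed smooth probability kernel on $[x-r,x+r]\times[t,t+r]$. Let $\chi_0\ge0$ be smooth and 1-periodic, with unit mean and support within $r$ of $\mathbb Z$. Set $\chi=(1-\delta)\chi_0+\delta$. Below, $\chi$ is evaluated at $w/\rho-y$. Define
$$\Phi=\langle w\rangle,\qquad q(x,t,y)=\langle\chi\rangle\ge\delta.$$
The function $q$ is smooth and has unit mean in $y$.

The function $\chi-1$ has a bounded primitive $\Xi$. For $\partial=\partial_t$ or $\partial_x$, we have $\chi\,\partial w=\partial[w+\rho\,\Xi(w/\rho-y)]$. Moving the derivative onto the kernel gives
$$\langle\chi w_t\rangle=\Phi_t+O(\rho),\qquad\langle\chi w_x\rangle=\Phi_x+O(\rho).$$
By Cauchy–Schwarz, $\langle\chi w_x^2\rangle\ge\Phi_x^2/q-O(\rho)$. By (A1),
$$\rho\theta\langle\chi w_{xx}\rangle=\rho\theta\,\partial_x\langle\chi w_x\rangle-\theta\langle\chi'w_x^2\rangle=O(\theta).$$
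By the choice of $r$, for large $L$,
$$\langle\chi g_L\rangle\ge(g(x,y)-\delta)\,q-2M\delta.$$

All errors are uniform in $(x,t,y)$ at fixed $\delta$. Multiplying (5) by $\chi$ and averaging therefore gives, for large $L$,
$$\Phi_t\ge\max_y\Big[\frac{\Phi_x^2}{2q}+(g-\delta)q\Big]-(2M+1)\delta.$$
Also $\Phi(\cdot,0)\ge-M\delta$. Hence $\Phi+(2M+2)\delta(1+t)$ is admissible at force $f-\delta$. By (A2), $|\Phi-w|\le C(\sqrt\delta+\rho)$, with $C$ independent of $\delta$. Letting $L\to\infty$ and then $\delta\to0$, we obtain
$$\mathcal W_{f-}\le\liminf w\le\limsup w\le\mathcal W_f.\tag{D2}$$

**Convergence.** Apply (D2) and (A2) at force $f+\delta$:
$$\mathcal W_f(x,t)\le\mathcal W_{f+\delta}(x',t')+C(|x-x'|^{1/2}+|t-t'|).$$
By right-continuity in $f$, $\mathcal W_f$ is continuous in $(x,t)$.

For each rational $(x,t)$, the monotone function $f\mapsto\mathbb E\mathcal W_f(x,t)$ has countably many jumps. Take $f$ outside the union of these jump sets. Then almost surely $\mathcal W_{f-}=\mathcal W_f$ at all rational points. Equations (D2) and (A2) give locally uniform convergence. Finally, $|w|\le Mt$ and (G2) give (11) by dominated convergence. ∎

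## Appendix E: Proof of Proposition 4

For $A=1$, $\rho=\sqrt{|\lambda|}$ is fixed and $\theta\to0$. Appendix A, the proof of Theorem 3(a), and the computation of $F_c$ for $\lambda<0$ use nothing more. Only (13) remains. Denote its right-hand side by $F_\infty$.

If $F<F_\infty$, some smooth periodic $\phi\ge0$ satisfies $\frac\lambda2\phi'^2+F+b(x,\phi)<0$. Then $\rho\phi$ is a supersolution for large $L$. Hence $\liminf F_c\ge F_\infty$.

For the converse, fix $L$. By Lemma 1, $w/t\to v$ locally uniformly in $F$, so $v$ is continuous in $F$. It therefore vanishes at $F_c$, and $w$ is bounded there.

The Hopf–Cole variable $e^{w/(2\rho\theta)}$ solves a scalar reaction–diffusion equation, which is a gradient flow. Its values stay in a compact subset of $(0,\infty)$, so its limit set contains a stationary solution [16]. We obtain a periodic $u_L$ with
$$\frac\nu Lu_L''+\frac\lambda2u_L'^2+F_c+b_L(x,u_L)=0.$$

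Since $|F_c|\le\|b_L\|$, integrating this equation bounds $u_L'$ in $L^2$. Pass to a subsequence along which $F_c\to F'=\limsup F_c$ and, after integer shifts, $u_L\to u$ uniformly and weakly in $H^1$. Testing against nonnegative functions and using weak lower semicontinuity gives
$$\frac\lambda2u'^2+F'+b(x,u)\le0\quad\text{almost everywhere.}$$
By Jensen's inequality, mollifications of $u$ satisfy this everywhere, up to an arbitrarily small error. Hence $F'\le F_\infty$. ∎
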